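\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,times,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{A Counting Proof of the Outage Theorem for MIMO Non-Orthogonal Multiple Access}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the theorem of Ding, Adachi and Poor on the outage
probability of multiple-input multiple-output (MIMO) non-orthogonal multiple
access (NOMA). A short, self-contained proof is given for both the exact
expression and its high signal-to-noise ratio (SNR) approximation. The exact
expression is obtained term by term from the symmetry between users and one
application of inclusion--exclusion. No density of an ordered gain, no beta
integral, no summation identity for binomial coefficients and no infinite
series is needed. The same count shows that the approximation is an upper
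bound at every SNR, with an explicit relative error.
\end{abstract}

\section{Introduction}
In non-orthogonal multiple access (NOMA), a base station (BS) superimposes the
messages of several users, who separate them by successive interference
cancellation (SIC). The power given to a user, and the list of messages it
must decode, depend on the rank of its channel gain. An outage analysis
therefore has to deal with sorted gains, which are neither independent nor
identically distributed.

The usual analysis appears in \cite{DYFP}, where the SIC conditions are
reduced to one threshold and the density of an order statistic is integrated
up to that threshold. This method was applied to user fairness in \cite{TK}.
Ding, Adachi and Poor \cite{DAP} extended it to a clustered multiple-input
multiple-output (MIMO) downlink, and a massive MIMO version was treated in
\cite{DP}. The main theorem of \cite{DAP} expresses the outage probability as
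an alternating sum and identifies its leading term at high signal-to-noise
ratio (SNR). Its proof quotes the order statistic density from \cite{DN},
expands and integrates it, and then inserts a series for the incomplete gamma
function.

The shortest alternative known to us starts from the binomial tail formula for
an order statistic \cite{DN}, as was recently done for a related NOMA model in
\cite{AY}. This quickly gives a closed form, but a different one. To reach the
expression in \cite{DAP}, one must still expand the tail into a double sum and
evaluate a partial alternating sum of binomial coefficients, or else
differentiate it and return to the density. One can instead quote the formula
for the probability that at least a given number of events occur
\cite[Ch.~IV]{Feller}, but that formula already contains the conversion.

In this paper, we derive the alternating sum directly. The contributions are
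the following:
\begin{itemize}
\item We prove \cite[Theorem~1]{DAP} in full from one observation. If each of
$m$ independent, identically distributed continuous gains is below a threshold
with probability $q$, then all of them are below it, with a specified one the
largest, with probability $q^m/m$. Inclusion--exclusion over the stronger
users turns this into the exact expression, already in its stated form.
\item We show that the ratio of the outage probability to its high SNR
approximation always lies between $e^{-Kt}$ and $1$, where $K$ is the cluster
size and $t$ is the outage threshold. This supplement is not needed for the
theorem.
\end{itemize}

The tools are classical, and no new probabilistic identity is claimed. The
threshold reduction comes from \cite{DYFP,DAP}, and is written here without
case distinctions, as in \cite{AY}. The distribution of a zero-forcing gain is
found by the standard projection argument \cite[Ch.~8]{TV}, which \cite{DAP}
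also uses. Inclusion--exclusion has long been applied to order statistics
\cite{MM}, whose distributions are known to be alternating combinations of
those of maxima \cite{DN}. Closest in spirit are the probabilistic evaluations
of $\sum_p\binom{n}{p}(-1)^p/(r+p)$ in \cite{Nakata} and \cite{Spivey}, which
is the sum our count produces when the threshold is infinite. Our
simplification is to use such a count, with a finite threshold, in place of
the order statistic calculation. None of these works is invoked in the proofs.

\section{System Model With Fixed Power Allocation}
We use the model of \cite{DAP}. A BS with $M$ antennas serves $M$ clusters of
$K$ users, and every user has $N\geq M$ antennas. The clusters are formed
independently of the channels. Fading is Rayleigh: before any sorting, the
users' $N\times M$ channel matrices are independent and have independent
$\mathcal{CN}(0,1)$ entries.

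The precoder is the identity, so the $i$-th antenna sends
$\tilde{s}_i=\sum_{j=1}^{K}\alpha_{i,j}s_{i,j}$. Here the $s_{i,j}$ are
independent zero-mean symbols of unit power, and the power allocation
coefficients $\alpha_{i,j}$ are constants. A user in the $i$-th cluster whose
channel matrix has columns $\mathbf{h}_1,\ldots,\mathbf{h}_M$ receives
\begin{equation}
\mathbf{y}=\mathbf{h}_i\tilde{s}_i+\sum_{m\neq i}\mathbf{h}_m\tilde{s}_m
+\mathbf{n},\qquad
\mathbf{n}\sim\mathcal{CN}(\mathbf{0},\rho^{-1}\mathbf{I}_N),
\end{equation}
where $\rho$ is the transmit SNR. It forms $\mathbf{v}^H\mathbf{y}$, using a
unit vector $\mathbf{v}$ with $\mathbf{v}^H\mathbf{h}_m=0$ for all $m\neq i$.
Its effective channel gain is $|\mathbf{v}^H\mathbf{h}_i|^2$.

Write $\tilde{x}_1,\ldots,\tilde{x}_K$ for the unsorted gains in the $i$-th
cluster, and
\begin{equation}\label{order}
x_1\geq\cdots\geq x_K
\end{equation}
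for the sorted ones. The symbol $s_{i,j}$ is intended for the user of rank
$j$, at a targeted rate $R_{i,j}\geq0$. The user of rank $k$ decodes
$s_{i,K},\ldots,s_{i,k}$ in turn, and its signal-to-interference-plus-noise
ratio for $s_{i,j}$ is
\begin{equation}\label{sinr}
SINR^j_{i,k}=\frac{\rho x_k\alpha_{i,j}^2}
{\rho x_k\sum_{l=1}^{j-1}\alpha_{i,l}^2+1},
\end{equation}
where an empty sum is zero. With $\epsilon_{i,j}=2^{R_{i,j}}-1$, its outage
probability is
\begin{equation}\label{outage}
\mathrm{P}^o_{i,k}=1-\mathrm{P}\left(SINR^j_{i,k}>\epsilon_{i,j}
\text{ for all } k\leq j\leq K\right).
\end{equation}

\section{Detection Vectors and Outage Performance}
Let the columns of $\mathbf{U}$ be an orthonormal basis of the orthogonal
complement of $\mathrm{span}\{\mathbf{h}_m:m\neq i\}$. The detector of
\cite{DAP} applies maximal ratio combining in this complement:
\begin{equation}\label{detector}
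\mathbf{v}=\frac{\mathbf{U}\mathbf{g}}{|\mathbf{g}|},\qquad
\mathbf{g}=\mathbf{U}^H\mathbf{h}_i .
\end{equation}
The vector $\mathbf{v}$ does not depend on which basis is chosen. Its
performance is described by the theorem below, in which
$\gamma(a,t)=\int_0^t s^{a-1}e^{-s}\,ds$.

\begin{theorem}[Ding, Adachi and Poor \cite{DAP}]\label{main}
Let the users be ranked as in \eqref{order}, and put
$\beta_{i,j}=\epsilon_{i,j}\sum_{l=1}^{j-1}\alpha_{i,l}^2$.
If $\alpha_{i,j}^2\leq\beta_{i,j}$ for some $k\leq j\leq K$, then
$\mathrm{P}^o_{i,k}=1$. Otherwise, with
\[
\epsilon^*_{i,k}=\max_{k\leq j\leq K}
\frac{\epsilon_{i,j}}{\rho(\alpha_{i,j}^2-\beta_{i,j})},
\]
we have
\begin{equation}\label{exact}
\mathrm{P}^o_{i,k}=\sum_{p=0}^{k-1}\binom{k-1}{p}
\frac{(-1)^pK!\left[\frac{\gamma(N-M+1,\epsilon^*_{i,k})}{(N-M)!}
\right]^{K-k+p+1}}{(K-k)!(k-1)!(K-k+p+1)} .
\end{equation}
Moreover, as $\rho\to\infty$ with the other parameters fixed,
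$\mathrm{P}^o_{i,k}=\mathrm{P}^\infty_{i,k}\,(1+O(1/\rho))$, where
\begin{equation}\label{approx}
\mathrm{P}^\infty_{i,k}=
\frac{K!\left[\frac{(\epsilon^*_{i,k})^{N-M+1}}{(N-M+1)!}\right]^{K-k+1}}
{(K-k)!(k-1)!(K-k+1)} .
\end{equation}
\end{theorem}
\begin{proof}
See Appendix~\ref{app main}.
\end{proof}

Two misprints in the arXiv statement of the theorem have been corrected, both
in agreement with the appendix of \cite{DAP}. The sum defining $\beta_{i,j}$
ends at $j-1$ rather than $K-1$, and the case of certain outage concerns
$\mathrm{P}^o_{i,k}$ rather than $\mathrm{P}^o_{i,K}$. The threshold
$\epsilon^*_{i,1}$, which \cite{DAP} defines separately, is covered because
$\beta_{i,1}=0$.

The proof gives a meaning to each factor in \eqref{exact}. The number
$\frac{K!}{(K-k)!(k-1)!}$ counts the choices of the user of rank $k$ and of
the set of users above it. The factor $(-1)^p\binom{k-1}{p}$ corrects for $p$
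of those users being below it instead. The user is then the strongest in a
group of $K-k+p+1$ users who are all under the threshold, which accounts for
both the exponent and the last denominator.

The orthogonal (MIMO-OMA) benchmark of \cite{DAP} uses the same detector, but
serves each user alone in its cluster for a fraction $1/K$ of the time. The
user of rank $k$ then has rate $\frac1K\log_2(1+\rho x_k)$.

\begin{corollary}[\cite{DAP}]
For MIMO-OMA, \eqref{exact} and the approximation \eqref{approx} hold with
$\epsilon^*_{i,k}$ replaced by $\phi_{i,k}=(2^{KR_{i,k}}-1)/\rho$.
\end{corollary}
\begin{proof}
The outage event is $\{x_k\leq\phi_{i,k}\}$, so the last two steps of
Appendix~\ref{app main} apply with $t=\phi_{i,k}$.
\end{proof}

For positive targeted rates, both schemes therefore have diversity order
$(N-M+1)(K-k+1)$.

\section{The Accuracy of the High SNR Approximation}
Theorem~\ref{main} does not say how large $\rho$ must be before \eqref{approx}
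can be trusted. The events used in its proof also answer this question.

\begin{lemma}\label{bounds}
If $\alpha_{i,j}^2>\beta_{i,j}$ for all $k\leq j\leq K$, then for every
$\rho>0$,
\begin{equation}\label{sandwich}
e^{-K\epsilon^*_{i,k}}\,\mathrm{P}^\infty_{i,k}\leq\mathrm{P}^o_{i,k}
\leq\mathrm{P}^\infty_{i,k}.
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app bounds}.
\end{proof}

Thus the approximation never understates the outage probability, and its
excess is at most $K\epsilon^*_{i,k}\mathrm{P}^\infty_{i,k}$, whatever the
numbers of antennas.

\section{Numerical Results}
As an illustration, take $M=N=K=3$,
$(\alpha_{i,1}^2,\alpha_{i,2}^2,\alpha_{i,3}^2)=(\frac16,\frac13,\frac12)$ and
$\epsilon_{i,j}=\frac12$ for all $j$. The three thresholds are $3/\rho$,
$2/\rho$ and $2/\rho$, and the bracket in \eqref{exact} is
$q=1-e^{-\epsilon^*_{i,k}}$. Table~\ref{tab} lists direct evaluations of the
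formulas at $\rho=100$. No simulation is involved.

\begin{table}[!ht]
\centering
\caption{The outage probability and its bounds at $20$ dB}\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c}
\hline
$k$ & Expression \eqref{exact} & Lower bound in \eqref{sandwich}
& $\mathrm{P}^o_{i,k}$ & $\mathrm{P}^\infty_{i,k}$\\ \hline
1 & $3\,(q^3/3)$ & $2.47\times10^{-5}$ & $2.58\times10^{-5}$
& $2.70\times10^{-5}$\\
2 & $6\,(q^2/2-q^3/3)$ & $1.13\times10^{-3}$ & $1.16\times10^{-3}$
& $1.20\times10^{-3}$\\
3 & $3\,(q-2\cdot q^2/2+q^3/3)$ & $5.65\times10^{-2}$ & $5.82\times10^{-2}$
& $6.00\times10^{-2}$\\ \hline
\end{tabular}
\end{table}

\section{Conclusion}
We have shown that the MIMO-NOMA outage formula of \cite{DAP} is an
inclusion--exclusion sum whose terms can be found by symmetry. Its first term
yields the high SNR approximation, which is also an upper bound. The fading
law enters the count only through the probability that a single user is under
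the threshold, so the count applies unchanged to any independent, identically
distributed continuous gains.

\appendices
\section{Proof for Theorem \ref{main}}\label{app main}
Fix $i$ and $k$, and write $L=N-M+1$ and $r=K-k+1$.

\subsection{The gain of an unsorted user}
Since $M-1<N$, each Gaussian column of a channel matrix almost surely avoids
the span of the other columns. Hence $\mathbf{U}$ has $L$ columns and
$\mathbf{g}\neq\mathbf{0}$. By \eqref{detector}, the gain is $|\mathbf{g}|^2$.

Condition on the columns $\mathbf{h}_m$, $m\neq i$, and fix $\mathbf{U}$. As
$\mathbf{h}_i$ is independent of these columns and
$\mathbf{U}^H\mathbf{U}=\mathbf{I}_L$, we have
$\mathbf{g}\sim\mathcal{CN}(\mathbf{0},\mathbf{I}_L)$. The density of
$\mathbf{g}$ is proportional to $e^{-|\mathbf{g}|^2}$, and the volume of the
ball $\{|\mathbf{g}|^2\leq s\}$ in $\mathbb{C}^L$ is proportional to $s^L$. So
the gain has density proportional to $s^{L-1}e^{-s}$, and for $t\geq0$,
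\begin{equation}\label{q}
q\triangleq\mathrm{P}(\tilde{x}_u\leq t)=\frac{\gamma(L,t)}{(L-1)!},
\qquad 1\leq u\leq K.
\end{equation}
The $\tilde{x}_u$ are independent and share this density. They are therefore
almost surely distinct, and relabeling the users preserves their joint
distribution.

\subsection{The outage event}
After the denominator in \eqref{sinr} is cleared, the condition
$SINR^j_{i,k}>\epsilon_{i,j}$ reads
\[
\rho x_k(\alpha_{i,j}^2-\beta_{i,j})>\epsilon_{i,j}.
\]
If $\alpha_{i,j}^2\leq\beta_{i,j}$ for some $j\geq k$, that condition never
holds, and $\mathrm{P}^o_{i,k}=1$. Otherwise the conditions for
$j=k,\ldots,K$ all hold exactly when $x_k>\epsilon^*_{i,k}$, so
$\mathrm{P}^o_{i,k}=\mathrm{P}(x_k\leq t)$ with $t=\epsilon^*_{i,k}$.

\subsection{The exact expression}
For a set $S$ of unsorted labels with $k\in S$, define
\[
W_S=\Big\{\tilde{x}_k=\max_{u\in S}\tilde{x}_u\leq t\Big\}.
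\]
All the gains in $S$ are at most $t$ with probability $q^{|S|}$, and each of
them is then equally likely to be the largest. Thus
\begin{equation}\label{W}
\mathrm{P}(W_S)=\frac{q^{|S|}}{|S|}.
\end{equation}

Split the event $\{x_k\leq t\}$ according to which user has rank $k$ and which
$k-1$ users are above it. There are
$C=K\binom{K-1}{k-1}=\frac{K!}{(K-k)!(k-1)!}$ parts, and by symmetry they are
equally likely. With $A=\{k,\ldots,K\}$, one of them is
\begin{equation}\label{E}
E=W_A\cap\{\tilde{x}_b>\tilde{x}_k\text{ for all }b<k\}.
\end{equation}
Multiplying out its indicator gives
\[
\mathbf{1}_E=\mathbf{1}_{W_A}\prod_{b=1}^{k-1}
\left(1-\mathbf{1}_{\{\tilde{x}_b\leq\tilde{x}_k\}}\right)
=\sum_{T\subseteq\{1,\ldots,k-1\}}(-1)^{|T|}\,\mathbf{1}_{W_{A\cup T}} .
\]
Take expectations, using \eqref{W} and $|A\cup T|=r+|T|$:
\begin{equation}\label{count}
\mathrm{P}(x_k\leq t)=C\,\mathrm{P}(E)
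=C\sum_{p=0}^{k-1}\binom{k-1}{p}(-1)^p\frac{q^{r+p}}{r+p}.
\end{equation}
With $q$ from \eqref{q}, this is \eqref{exact}.

\subsection{The high SNR approximation}
Using $e^{-t}\leq e^{-s}\leq1$ in the integral that defines $\gamma(L,t)$, we
get
\begin{equation}\label{qbounds}
e^{-t}\frac{t^L}{L!}\leq q\leq\frac{t^L}{L!}.
\end{equation}
Since $t$ is a constant multiple of $1/\rho$, it follows that
$q=\frac{t^L}{L!}(1+O(1/\rho))$ and $q=O(1/\rho)$. The finite sum
\eqref{count} therefore equals
\[
\frac{C}{r}\,q^r\,(1+O(q))=\frac{C}{r}\left[\frac{t^L}{L!}\right]^r
(1+O(1/\rho))=\mathrm{P}^\infty_{i,k}\,(1+O(1/\rho)),
\]
as claimed. \hfill$\square$

\section{Proof for Lemma \ref{bounds}}\label{app bounds}
We keep the notation of Appendix~\ref{app main}. By \eqref{E},
\[
W_A\cap\{\tilde{x}_b>t\text{ for all }b<k\}\subseteq E\subseteq W_A .
\]
The event $W_A$ is independent of the gains with labels $b<k$, so \eqref{W}
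and $\mathrm{P}^o_{i,k}=C\,\mathrm{P}(E)$ give
\[
\frac{C}{r}\,q^r(1-q)^{k-1}\leq\mathrm{P}^o_{i,k}\leq\frac{C}{r}\,q^r .
\]
If $g_1$ is the first entry of $\mathbf{g}$, then
$1-q\geq\mathrm{P}(|g_1|^2>t)=e^{-t}$. Combining this with \eqref{qbounds} and
$r+(k-1)=K$ yields \eqref{sandwich}. \hfill$\square$

\end{document}
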